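\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
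\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Non-local operators with general kernels]{The exact continuity condition in the $L_p$-theory of non-local operators with general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 35B45, 42B25, 60J76}
\keywords{non-local equations, singular L\'evy kernels, modulus of continuity, $L_p$-estimates, martingale problem}

\begin{abstract}
We determine how much continuity in $x$ the $L_p$-theory requires for non-local operators of order $\sigma\in(0,2)$ whose kernels $K(x,dy)$ are elliptic only in an averaged sense. The kernels may be singular and non-symmetric, and no fixed measure is assumed to dominate them. Let $\omega$ be the modulus of continuity of $x\mapsto K(x,\cdot)$ in total variation on dyadic annuli. For $p>d/\sigma$, boundedness from $H^\sigma_p$ to $L_p$ and elliptic and parabolic maximal regularity hold for all such operators if and only if $\int_0^1\Phi(\omega(t))t^{-1}\,dt<\infty$. Here $\Phi(s)$ is $s^2$, $s^2\log(e+1/s)$, or $s^{d/(d-\sigma)}$, according as $\sigma>d/2$, $\sigma=d/2$, or $\sigma<d/2$. The same condition makes the martingale problem well posed. In particular, the square-Dini condition, which Dong, Jung, and Kim showed to be sharp for bounded coefficients, is insufficient for every $\sigma$ once $d\ge4$. We also find the exact condition for $p<d/\sigma$, apart from one exponent, and for a scale of intermediate classes that ends with the case of bounded coefficients.
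\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equations $\lambda u-\cL^Ku=f$ and $u_t-\cL^Ku+\lambda u=f$ in the whole space, where
\begin{equation}\label{eq:L}
\cL^Ku(x)=\int_{\R^d}\big(u(x+y)-u(x)-\chi_\sigma(y)(\nabla u(x),y)\big)\,K(x,dy),
\end{equation}
$\sigma\in(0,2)$, and $\chi_\sigma(y)=1_{\sigma>1}+1_{\sigma=1}1_{|y|\le1}$. Put $A_r=\{r/2<|y|\le r\}$. We ask only that the measures $K(x,\cdot)$ have order $\sigma$ on average:
\begin{equation}\label{eq:class}
K(x,A_r)\le\Lambda r^{-\sigma},\qquad1+\int_{\R^d}\big(1-\cos(\xi,y)\big)K(x,dy)\ge\nu|\xi|^\sigma
\end{equation}
for all $r>0$ and $\xi\in\R^d$. Their dependence on $x$ is measured in the same way:
\begin{equation}\label{eq:TV}
|K(x,\cdot)-K(\bar x,\cdot)|(A_r)\le\omega(|x-\bar x|)\,r^{-\sigma}.
\end{equation}
Averaged hypotheses of this type are the ones available for the Boltzmann equation without cut-off. Schauder estimates under such hypotheses were proved by Imbert and Silvestre \cite{IS21} and by Fern\'andez-Real and Ros-Oton \cite{FR24}. We address the Sobolev counterpart.
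\begin{quote}\itshape
For which pairs $(p,\omega)$ do all operators satisfying \eqref{eq:class} and \eqref{eq:TV} have an $L_p$-theory?
\end{quote}

When $K$ does not depend on $x$, every $p\in(1,\infty)$ is allowed. This was shown in \cite{DK12} for kernels $a(y)|y|^{-d-\sigma}dy$, in \cite{Zha13} for kernels lying between two stable measures, and in \cite{DR25} for general L\'evy measures of order $\sigma$. For kernels $a(x,y)|y|^{-d-\sigma}dy$ with bounded $a$, the theory was developed under H\"older continuity in \cite{MP14,DJK23} and under Dini continuity in \cite{Ryu26}, while Liu \cite{Liu26} showed that uniform continuity is not enough. Dong, Jung, and Kim \cite{DJK26} then settled this case: for all $d$, $\sigma$, and $p$, the exact condition is $\int_0^1\omega(t)^2t^{-1}dt<\infty$. For singular kernels depending on $x$, Chen and Zhang \cite{CZ16} obtained estimates for large $p$ when the kernel has a H\"older continuous density with respect to a fixed stable measure. They also allow a continuous linear change of the jump variable. All of these results on $x$-dependent kernels use a fixed reference measure. We know of no $L_p$-theory for the class \eqref{eq:class}--\eqref{eq:TV}.

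We answer the question for all but at most two values of $p$. For $p>d/\sigma$, the necessary and sufficient condition is
\begin{equation}\label{eq:intro1}
\int_0^1\Phi(\omega(t))\frac{dt}t<\infty,\qquad
\Phi(s)=\begin{cases}s^2,&\sigma>d/2,\\ s^2\log(e+1/s),&\sigma=d/2,\\ s^{d/(d-\sigma)},&\sigma<d/2.\end{cases}
\end{equation}
Thus the square-Dini condition suffices exactly when $\sigma>d/2$, which never happens for $d\ge4$. For $\omega(t)=(\log(1/t))^{-\theta}$ the threshold is $\theta=\max\{1/2,1-\sigma/d\}$. For $d/(1+\sigma)<p<d/\sigma$, where the large jumps must be restricted, the necessary and sufficient condition is
\begin{equation}\label{eq:intro2}
\int_0^1\big(t^{\sigma-d/p}\omega(t)\big)^{p/(p-1)}\frac{dt}t<\infty.
\end{equation}
For $p<d/(1+\sigma)$ not even Lipschitz continuity is enough. We also prove that \eqref{eq:intro1} implies well-posedness of the martingale problem, and that it is the exact condition for a Krylov estimate. All results are proved for a scale of classes indexed by $n\in\{0,\ldots,d\}$. The case $n=d$ is \eqref{eq:TV}, and the case $n=0$ contains the unweighted global $L_p$ results of \cite{DJK26}.

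The new thresholds are caused by focusing. Without a reference measure, all points of a cube may send a fraction $s$ of their jumps to one tiny ball. After rescaling, the potential of this mass is about $sG$ with $G(z)=|z|^{\sigma-d}$, and $\Phi(s)\approx\int_{B_1}\min\{sG,(sG)^2\}\,dz$ for $s\le1$ and $\sigma<d$. In this form \eqref{eq:intro1} resembles Kakutani's criterion for product measures \cite{Kak48}, with one factor for each scale. Condition \eqref{eq:intro2} expresses focusing at a single scale. It is of the type found by Ul'yanov \cite{Uly68} in embedding theory.

As in \cite{DJK26}, we split the kernel into a part that is smooth in $x$ and a remainder. As in \cite{Ryu26}, the scale of this splitting is tied to the size of the jumps. The pointwise bound by the Hardy--Littlewood maximal function on which \cite{DJK26} rests is false for our kernels. We show instead that the smooth part satisfies H\"ormander's integral condition in both variables. The remainder is controlled by averages over the sets where a Littlewood--Paley piece is largest, and we sum these through a Carleson-type estimate. The counterexample uses the resonance between coefficient and test function discovered in \cite{Liu26} and extended in \cite{DJK26}. Our building blocks have overlapping spectra, so we separate them by independent random translations rather than by lacunarity.

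Section~\ref{sec:main} contains the statements and Section~\ref{sec:aux} the tools. Boundedness is proved in Section~\ref{sec:bdd}, solvability and the martingale problem are treated in Section~\ref{sec:est}, and the counterexamples are built in Section~\ref{sec:sharp}.

\section{Notation and main results}\label{sec:main}

We fix $d\ge1$, $\sigma\in(0,2)$, and an integer $n\in\{0,\ldots,d\}$. Always $p\in(1,\infty)$ and $p'=p/(p-1)$. The space $H^s_p=H^s_p(\R^d)$ has the norm $\|(1-\Delta)^{s/2}u\|_{L_p}$. We write $L_p(T)=L_p((0,T)\times\R^d)$ and $\cH^s_p(T)=L_p((0,T);H^s_p)$. The space $\cH^{1,\sigma}_{p,0}(T)$ is the completion, in the norm $\|u_t\|_{L_p(T)}+\|u\|_{\cH^\sigma_p(T)}$, of the smooth compactly supported functions on $[0,T]\times\R^d$ that vanish at $t=0$. The letter $N$ denotes constants whose value may change.

For a signed Radon measure $\kappa$ on $\R^d\setminus\{0\}$, set
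\[
\|\kappa\|_{(n)}=\sup\Big\{r^\sigma(r/\delta)^{d-n}\,|\kappa|\big(A_r\cap\overline{B_\delta(z)}\big):\ 0<\delta\le r,\ z\in\R^d\Big\}.
\]
Thus $n$ is the codimension of the sets on which $\kappa$ may concentrate. We have
\[
\|\kappa\|_{(d)}=\sup_{r>0}r^\sigma|\kappa|(A_r)\le\|\kappa\|_{(n)},\qquad\big\|a(y)|y|^{-d-\sigma}dy\big\|_{(0)}\approx\|a\|_{L_\infty}.
\]
We call $\kappa$ \emph{admissible} if $\|\kappa\|_{(d)}<\infty$ and, in case $\sigma=1$, $\int_{r<|y|\le R}y\,\kappa(dy)=0$ for all $0<r<R$. Formula \eqref{eq:L} defines $\cL^c$ for every measurable family $c(x)=c(x,dy)$ of admissible measures.

A \emph{modulus} is a bounded, continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Concavity costs nothing, since an optimal modulus of continuity is subadditive and hence within a factor $2$ of its least concave majorant. We write $\omega_j=\omega(2^{-j})$, and we often use $\omega(at)\le\max\{1,a\}\,\omega(t)$.

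\begin{assumption}\label{ass}
The measures $K(t,x)=K(t,x,dy)$ are nonnegative, admissible, and measurable in $(t,x)$. In elliptic statements they do not depend on $t$.
\begin{enumerate}[label=(\roman*)]
\item There are $\Lambda,\nu>0$ such that \eqref{eq:class} holds for every $t$ and $x$.
\item There is a modulus $\omega$ such that $\|K(t,x)-K(t,\bar x)\|_{(n)}\le\omega(|x-\bar x|)$ for all $t,x,\bar x$.
\item If $p\le n/\sigma$, the restriction of $K(t,x)$ to $\{|y|>1\}$ does not depend on $x$.
\end{enumerate}
\end{assumption}

\begin{remark}
Some condition like (iii) is needed for a reason unrelated to continuity. Let $n=d$, and suppose that each distant point $x$ jumps into $B_1$, with a smooth distribution, at the rate $|x|^{-\sigma}$. Then $\cL^Ku$ decays no faster than $|x|^{-\sigma}$ for a bump function $u$, so it is not in $L_p$ for $p\le d/\sigma$.
\end{remark}

Define
\[
\Phi_n(s)=\begin{cases}s^2,&n<2\sigma,\\ s^2\log(e+1/s),&n=2\sigma,\\ s^{n/(n-\sigma)},&n>2\sigma,\end{cases}
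\qquad\Sigma=\sum_{j\ge0}\Phi_n(\omega_j),\qquad\gamma=\frac np-\sigma,
\]
and
\[
[\omega]_p=\begin{cases}\max\{\Sigma,\Sigma^{1/2}\},&p>n/\sigma,\\[2pt]
\displaystyle\sum_{j\ge0}\Big(\sum_{l\ge j}\big(2^{(l-j)\gamma}\omega_l\big)^{p'}\Big)^{1/p'},&p\le n/\sigma.\end{cases}
\]
Comparing sums with integrals, we see that $[\omega]_p<\infty$ is equivalent to
\[
\int_0^1\Phi_n(\omega(t))\frac{dt}t<\infty\quad\text{if }p>\frac n\sigma,\qquad\qquad\int_0^1\big(t^{-\gamma}\omega(t)\big)^{p'}\frac{dt}t<\infty\quad\text{if }p<\frac n\sigma.
\]

We begin with boundedness, for which neither positivity nor the lower bound in \eqref{eq:class} is used.

\begin{theorem}\label{thm:bdd}
Let Assumption~\ref{ass} hold with $[\omega]_p<\infty$. Then $\cL^K$ extends from $\cS(\R^d)$ to a bounded operator from $H^\sigma_p$ to $L_p$, and
\[
\|\cL^Ku\|_{L_p}\le N(d,p,\sigma)\big(\Lambda+\sup\omega+[\omega]_p\big)\|u\|_{H^\sigma_p}.
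\]
\end{theorem}

\begin{theorem}\label{thm:solv}
Let Assumption~\ref{ass} hold with $[\omega]_p<\infty$. There are $\lambda_0\ge1$ and $N$, depending only on $d,p,\sigma,\nu,\Lambda,\omega$, such that the following hold for $\lambda\ge\lambda_0$.
\begin{enumerate}[label=(\roman*)]
\item For each $f\in L_p$, the equation $\lambda u-\cL^Ku=f$ has exactly one solution $u\in H^\sigma_p$, and
\[
\|u\|_{H^\sigma_p}+\lambda\|u\|_{L_p}\le N\|f\|_{L_p}.
\]
\item For each $T>0$ and $f\in L_p(T)$, the equation $u_t-\cL^Ku+\lambda u=f$ has exactly one solution $u\in\cH^{1,\sigma}_{p,0}(T)$, and
\[
\|u_t\|_{L_p(T)}+\|u\|_{\cH^\sigma_p(T)}+\lambda\|u\|_{L_p(T)}\le N\|f\|_{L_p(T)}.
\]
\end{enumerate}
\end{theorem}

A c\`adl\`ag process $X$ solves the martingale problem for $\cL^K$ if $u(X_t)-\int_0^t\cL^Ku(X_s)\,ds$ is a martingale for every $u\in C_0^\infty(\R^d)$.

\begin{theorem}\label{thm:mp}
Let $K=K(x,dy)$ satisfy Assumption~\ref{ass} (i) and (ii) with $\Sigma<\infty$. Then for every initial distribution the martingale problem for $\cL^K$ has a solution, which is unique in law. If $p>d/\sigma$ and $\lambda\ge\lambda_0$, it satisfies the Krylov estimate
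\begin{equation}\label{eq:krylov}
\E\int_0^\infty e^{-\lambda t}|f(X_t)|\,dt\le N\|f\|_{L_p}.
\end{equation}
\end{theorem}

The condition $[\omega]_p<\infty$ cannot be weakened, even for symmetric kernels that dominate the kernel of the fractional Laplacian.

\begin{theorem}\label{thm:sharp}
Let $p\notin\{n/\sigma,\,n/(1+\sigma)\}$, and let $\omega$ be a modulus with $[\omega]_p=\infty$. Then there is a symmetric kernel $K(x,dy)\ge|y|^{-d-\sigma}dy$ satisfying Assumption~\ref{ass} with the following properties.
\begin{enumerate}[label=(\alph*)]
\item There is no $N$ such that $\|\cL^Ku\|_{L_p}\le N\|u\|_{H^\sigma_p}$ for all $u\in C_0^\infty$.
\item There are no $\lambda>0$ and $N$ such that $\|u\|_{L_p}\le N\|\lambda u-\cL^Ku\|_{L_p}$ for all $u\in C_0^\infty$.
\end{enumerate}
If $\Sigma=\infty$, a single kernel satisfies (a) and (b) for every $p\in(1,\infty)$, as well as the following.
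\begin{enumerate}[label=(\alph*),start=3]
\item For all $p\in(1,\infty)$, $\lambda\ge0$, and $u\in C_0^\infty$, there are $u_a\in C_0^\infty$ with $u_a\to u$ uniformly and in $H^\sigma_p$, and $\lambda u_a-\cL^Ku_a\to0$ in $L_p$. No solution of the martingale problem satisfies \eqref{eq:krylov} for any $p\in(1,\infty)$ and $\lambda>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $n=d$. The conclusions of Theorems~\ref{thm:bdd} and \ref{thm:solv} hold for all kernels satisfying Assumption~\ref{ass}
\begin{enumerate}[label=(\roman*)]
\item if and only if $\theta>\max\{1/2,1-\sigma/d\}$, when $p>d/\sigma$ and $\omega(t)=(\log(1/t))^{-\theta}$ near $0$;
\item if and only if $p>d/(\sigma+\beta)$, when $\omega(t)=\min\{t,1\}^\beta$ and $\beta\in(0,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
These are the cases in which $[\omega]_p<\infty$. The exponent $p=d/(1+\sigma)$ in (ii), which Theorem~\ref{thm:sharp} omits, is covered in Section~\ref{sec:single}.
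\end{proof}

\begin{remark}
We do not determine the exact condition at $p=n/\sigma$ or $p=n/(1+\sigma)$. We also do not treat weights, which for singular kernels can fail already without $x$-dependence \cite{DR25}. Part (c) excludes every Aleksandrov-type bound $\sup|u|\le N\|\lambda u-\cL^Ku\|_{L_p}$. A counterexample to integral estimates of this type for uniformly elliptic kernels was given in \cite{JX26}.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

\subsection{Littlewood--Paley decomposition}
Let $\cM$ be the Hardy--Littlewood maximal operator, and let $\cM_sf=(\cM|f|^s)^{1/s}$. Let $\Delta_i$, $i\ge0$, be the usual smooth Littlewood--Paley projections. Their symbols are supported in $\{|\xi|\le2\}$ for $i=0$ and in $\{2^{i-1}\le|\xi|\le2^{i+1}\}$ for $i\ge1$. We call a family $\{\phi_i\}$ \emph{normalized} if $\{2^{-id}\phi_i(2^{-i}\cdot)\}$ is bounded in $\cS$.

To $u\in\cS$ we attach the functions
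\[
g=(1-\Delta)^{\sigma/2}u,\quad g_i=2^{i\sigma}\Delta_iu,\quad g_i^*(x)=\sup_{z}\frac{|g_i(x+z)|}{(1+2^i|z|)^d},\quad S=\Big(\sum_{i\ge0}(g_i^*)^2\Big)^{1/2}.
\]
Then $g_i=\phi_i*g$ for a normalized family $\{\phi_i\}$, and $g_i^*(x)\le(1+2^i|x-\bar x|)^dg_i^*(\bar x)$. Peetre's inequality states that $g_i^*\le N\cM g_i$; see \cite[Theorem~1.3.1]{Tri83}. Together with the vector-valued maximal inequality and the Littlewood--Paley inequality \cite{Ste93}, it gives
\begin{equation}\label{eq:S}
\|S\|_{L_p}\le N\|g\|_{L_p}=N\|u\|_{H^\sigma_p}.
\end{equation}

\subsection{Averages over small sets}
Let $\cD_j$ be the family of dyadic cubes of side $2^{-j}$. For $Q\in\cD_j$, $k\ge0$, and $f\ge0$, put
\[
\av f_{Q,k}=\sup\Big\{\frac1{|E|}\int_Ef:\ E\subset5Q,\ |E|=2^{-kn}|Q|\Big\}.
\]

\begin{lemma}\label{lem:top}
\begin{enumerate}[label=(\roman*)]
\item For $\tau>0$ and $s\ge1$,
\[
\av f_{Q,k}\le\tau+\frac{2^{kn}}{|Q|}\int_{5Q}f1_{f>\tau},\qquad\av f_{Q,k}^s\le\frac{2^{kn}}{|Q|}\int_{5Q}f^s.
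\]
\item If $n\ge1$, then $\sum_{k\ge0}2^{-kn}\av f_{Q,k}^p\le N|Q|^{-1}\int_{5Q}f^p$.
\item Suppose that $|v(z)|\le f(\bar z)$ whenever $|z-\bar z|\le2^{-j-k}$. Then for $x\in Q$,
\[
\int_{A_{2^{-j}}}|v(x+y)|\,|\kappa|(dy)\le N2^{j\sigma}\|\kappa\|_{(n)}\av f_{Q,k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $f\le\tau+f1_{f>\tau}$ and from H\"older's inequality. The number $\av f_{Q,k}$ is the mean over $(0,2^{-kn}|Q|)$ of the decreasing rearrangement of $f1_{5Q}$, so (ii) is Hardy's inequality.

For (iii), let $\delta=2^{-j-k}$ and bound $|v(x+y)|$ by the mean of $f$ over $B_\delta(x+y)$. The integral is then at most $\int fW$, where
\[
W(z)=|B_\delta|^{-1}|\kappa|\big(A_{2^{-j}}\cap B_\delta(z-x)\big).
\]
The function $W$ vanishes outside $5Q$. After division by $N2^{j\sigma}\|\kappa\|_{(n)}$, it has integral at most $1$ and is bounded by $2^{kn}/|Q|$. Among such functions, the integral against $f$ is largest for the normalized indicator of a set of measure $2^{-kn}|Q|$ on which $f$ is largest.
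\end{proof}

\subsection{Decomposition by the size of the jumps}
For an admissible $\kappa$ and $i\ge0$, we write $2^{-i\sigma}\cL^\kappa=\sum_{k\ge0}L^\kappa_{i,k}$, where
\[
L^\kappa_{i,k}v(x)=2^{-i\sigma}\int_{A_{2^{k-i}}}v(x+y)\,\kappa(dy),\qquad k\ge1,
\]
and
\begin{align*}
2^{i\sigma}L^\kappa_{i,0}v(x)={}&\int_{|y|\le2^{-i}}\big(v(x+y)-v(x)-1_{\sigma\ge1}(\nabla v(x),y)\big)\,\kappa(dy)\\
&-\int_{|y|>2^{-i}}\big(v(x)+1_{\sigma>1}(\nabla v(x),y)\big)\,\kappa(dy).
\end{align*}
For $\sigma=1$ this identity uses the cancellation condition.

\begin{lemma}\label{lem:piece}
Let $i,k\ge0$ and $j=i-k$.
\begin{enumerate}[label=(\roman*)]
\item If $\{\phi_i\}$ is normalized, then $h=L^\kappa_{i,k}\phi_i$ satisfies
\[
\int_{\R^d}\big(|h|+2^{-i}|\nabla h|\big)(1+2^j|x|)^{d+2}\,dx\le N2^{-k\sigma}\|\kappa\|_{(d)}.
\]
\item If $x\in Q\in\cD_j$, then $|L^\kappa_{i,k}g_i(x)|\le N2^{-k\sigma}\|\kappa\|_{(n)}\av{g_i^*}_{Q,k}$.
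\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\ge1$. Then $h$ is an integral of translates of $\phi_i$ by vectors of length at most $2^{-j}$, against a measure of mass at most $2^{-k\sigma}\|\kappa\|_{(d)}$. This gives (i). Part (ii) is Lemma~\ref{lem:top} (iii) with $f=2^dg_i^*$.

For $k=0$, Taylor's formula and summation over dyadic annuli give
\[
|L^\kappa_{i,0}v(x)|\le N\|\kappa\|_{(d)}\sum_{a=0}^22^{-ia}\sup_{|z-x|\le2^{-i}}|D^av(z)|.
\]
Taking $v=\phi_i$ and $v=\nabla\phi_i$ yields (i). We can write $g_i=\Upsilon_i*g_i$ with a normalized family $\{\Upsilon_i\}$. Hence for $v=g_i$ the sum is at most $Ng_i^*(x)\le N\inf_Qg_i^*$, which yields (ii).
\end{proof}

\subsection{Kernels independent of $x$}
In the next lemma the underlying space is either $\R^d$ with $\mathsf d(x,z)=|x-z|$, or $\R^{1+d}$ with $\mathsf d((t,x),(s,z))=|t-s|^{1/\sigma}+|x-z|$.

\begin{lemma}\label{lem:CZ}
Let $T_i$, $i\ge0$, be integral operators with kernels $P_i$, and let $\eps,M>0$. Suppose that, whenever $2^i\mathsf d(z,\bar z)\le1$,
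\[
\int|P_i(x,z)|\big(1+2^i\mathsf d(x,z)\big)^\eps dx\le M,\qquad\int|P_i(x,z)-P_i(x,\bar z)|\,dx\le M\big(2^i\mathsf d(z,\bar z)\big)^\eps,
\]
and that the same holds for the transposed kernels. If the partial sums of $\sum T_i$ have norm at most $M$ on $L_2$, then they have norm at most $N(d,p,\sigma,\eps)M$ on $L_p$.
\end{lemma}

\begin{proof}
Let $h=\mathsf d(z,\bar z)$. For a large constant $C$,
\[
\sum_i\int_{\mathsf d(x,z)>Ch}|P_i(x,z)-P_i(x,\bar z)|\,dx\le2M\sum_i\min\{(2^ih)^\eps,(2^ih)^{-\eps}\}\le NM.
\]
Thus the partial sums and their transposes satisfy H\"ormander's condition, and the Calder\'on--Zygmund theorem \cite[Chapter~I, \S5]{Ste93} applies.
\end{proof}

The following estimate is essentially due to Dong and Ryu \cite{DR25}. We include a proof under our form of the ellipticity condition.

\begin{lemma}\label{lem:const}
Let $K=K(t,dy)$ satisfy Assumption~\ref{ass} (i). Let $u$ be smooth and compactly supported in $[0,T]\times\R^d$ with $u(0,\cdot)=0$. Let $\lambda\ge1$ and $f=u_t-\cL^Ku+\lambda u$. Then
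\[
\|u\|_{\cH^\sigma_p(T)}+\lambda\|u\|_{L_p(T)}\le N(d,p,\sigma,\nu,\Lambda)\|f\|_{L_p(T)}.
\]
\end{lemma}

\begin{proof}
Extend $f$ by zero, and extend $K$ to $t\in\R$ preserving (i). The operator $\cL^K$ has symbol $-q(t,\xi)$, where $|q|\le N|\xi|^\sigma$ and $1+\operatorname{Re}q\ge N^{-1}(1+|\xi|)^\sigma$. By the L\'evy--Khintchine formula, $\exp(-\int_s^tq(r,\xi)\,dr)$ is the characteristic function of a random vector $X_{s,t}$. The truncation inequality for characteristic functions gives $\mathbb P(|X_{s,t}|>R)\le N(t-s)R^{-\sigma}$. Taking Fourier transforms, we find
\[
u(t,x)=\int_{-\infty}^te^{-\lambda(t-s)}\,\E f(s,x+X_{s,t})\,ds.
\]
Hence $\lambda\|u\|_{L_p(T)}\le\|f\|_{L_p(T)}$. Moving $(\lambda-1)u$ to the right-hand side, we may now assume $\lambda=1$.

The operator $T_i:f\mapsto(1-\Delta)^{\sigma/2}\Delta_iu$ has the kernel $P_i(t,s,x-z)$, where
\[
P_i(t,s,x)=1_{s<t}\,2^{i\sigma}e^{-(t-s)}\,\E\psi_i(x+X_{s,t})
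\]
and $\{\psi_i\}$ is normalized. The partial sums of $\sum T_i$ are uniformly bounded on $L_2$, by Plancherel's theorem in $x$ and Young's inequality in $t$.

Put $\tau=2^{i\sigma}(t-s)>0$ and $w(x)=2^{-i(d+\sigma)}P_i(t,s,2^{-i}x)$. Plancherel's theorem gives $\|w\|_{L_2}\le Ne^{-c\tau}$ with $c>0$. The tail bound for $X_{s,t}$ gives $\int|w|(1+|x|)^{\sigma/2}dx\le N(1+\tau)$. Splitting the integral at $|x|=R\ge1$, we get
\[
\int|w|(1+|x|)^{\sigma/4}dx\le NR^{d/2+\sigma/4}e^{-c\tau}+NR^{-\sigma/4}(1+\tau).
\]
With $R=e^{c\tau/(d+\sigma)}$ this yields, for some $c'>0$,
\begin{equation}\label{eq:heat}
\int|P_i(t,s,x)|(1+2^i|x|)^{\sigma/4}dx\le N2^{i\sigma}e^{-c'\tau}.
\end{equation}
This implies the first condition of Lemma~\ref{lem:CZ} with $\eps=\sigma/4$.

Since $P_i(t,s,\cdot)=\Upsilon_i*P_i(t,s,\cdot)$, we have $\|\nabla_xP_i\|_{L_1}\le N2^i\|P_i\|_{L_1}$. For $s<t$ we also have $\partial_tP_i=(\cL^{K(t)}-1)P_i$ and $\partial_sP_i=(1-\cL^{K(s)})P_i$. By Lemma~\ref{lem:piece} (i) applied to $\Upsilon_i$, both have $L_1$ norm at most $N2^{i\sigma}\|P_i\|_{L_1}$. Therefore, moving $(s,z)$ by a distance $h$ changes the kernel by at most $N2^ih+N(2^ih)^\sigma$ in $L_1(dt\,dx)$. Here the times $t$ between the two values of $s$ are estimated directly by \eqref{eq:heat}. The same argument applies to the transposed kernel, and Lemma~\ref{lem:CZ} finishes the proof.
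\end{proof}

We shall also use the product rule
\begin{equation}\label{eq:prod}
[\cL^c,\zeta]v:=\cL^c(\zeta v)-\zeta\cL^cv=v\,\cL^c\zeta+\int\big(\zeta(\cdot+y)-\zeta\big)\big(v(\cdot+y)-v\big)\,c(\cdot,dy).
\end{equation}

\section{Boundedness}\label{sec:bdd}

Theorem~\ref{thm:bdd} is the case $c=K$ of the following proposition.

\begin{proposition}\label{prop:main}
Let $c(x)$ be a measurable family of admissible signed measures, and let $\omega$ be a modulus with
\[
\|c(x)\|_{(d)}\le M,\qquad\|c(x)-c(\bar x)\|_{(n)}\le\omega(|x-\bar x|)\le M.
\]
If $p\le n/\sigma$, assume that the restriction of $c(x)$ to $\{|y|>1\}$ does not depend on $x$. Then for $u\in\cS$,
\[
\|\cL^cu\|_{L_p}\le N(d,p,\sigma)\big(M+[\omega]_p\big)\|u\|_{H^\sigma_p}.
\]
\end{proposition}

\begin{proof}
Throughout the proof $j=i-k$. Thus $2^i$ is the frequency and $2^{-j}$ is the size of the jumps.

\emph{Step 1: splitting.} Fix $\Theta\in\cS$ with $\int\Theta=1$ and $\supp\hat\Theta\subset B_{1/8}$, and let $\Theta_j=2^{jd}\Theta(2^j\cdot)$. The measures
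\[
c_j(x)=\int\Theta_j(w)\big(c(x)-c(x-w)\big)\,dw
\]
are admissible and satisfy
\begin{equation}\label{eq:cj}
\|c_j(x)\|_{(n)}\le N\omega_j,\qquad\|c_j(x)-c_j(\bar x)\|_{(n)}\le N\omega(|x-\bar x|).
\end{equation}
We have $\cL^cu=\sum_{i,k\ge0}(G_{i,k}+H_{i,k})$, where
\[
G_{i,k}(x)=\int\Theta_j(x-w)\,L^{c(w)}_{i,k}g_i(x)\,dw,\qquad H_{i,k}(x)=L^{c_j(x)}_{i,k}g_i(x).
\]
Each term is bounded by $NM2^{-k\sigma}\|g_i\|_{L_\infty}$, so the series converges absolutely and uniformly. By Lemma~\ref{lem:piece} (ii),
\begin{equation}\label{eq:H}
|H_{i,k}|\le N\omega_j2^{-k\sigma}\av{g_i^*}_{Q,k}\quad\text{on each }Q\in\cD_j.
\end{equation}

\emph{Step 2: the smooth part.} Write $\sum_kG_{i,k}=T_ig$. The operator $T_i$ has the kernel
\[
P_i(x,z)=\sum_{k\ge0}\int\Theta_j(x-w)\,\big(L^{c(w)}_{i,k}\phi_i\big)(x-z)\,dw.
\]
We claim that
\begin{equation}\label{eq:schur}
\int\big(|P_i|+2^{-i}|\nabla_{x,z}P_i|\big)(1+2^i|x-z|)^{\sigma/2}\le NM,
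\end{equation}
whether we integrate in $z$ for fixed $x$ or in $x$ for fixed $z$. Indeed, $(1+2^i|x-z|)^{\sigma/2}\le2^{k\sigma/2}(1+2^j|x-z|)$, and
\[
\big(|\Theta_j|+2^{-j}|\nabla\Theta_j|\big)(x-w)\le\frac{N2^{jd}}{(1+2^j|x-w|)^{d+1}}\le\frac{N2^{jd}(1+2^j|x-z|)^{d+1}}{(1+2^j|z-w|)^{d+1}}.
\]
We use the middle bound for the integral in $z$ and the last one for the integral in $x$, and we integrate in $w$ last. By Lemma~\ref{lem:piece} (i), the $k$-th term contributes at most $NM2^{-k\sigma/2}$. This proves \eqref{eq:schur}.

By Schur's test, $\|T_i\|_{L_2\to L_2}\le NM$. The function $T_ig$ depends only on the restriction of $\hat g$ to $\supp\hat\phi_i$, and its spectrum lies within distance $2^{i-3}$ of that set. So, by Plancherel's theorem, the partial sums of $\sum T_i$ have norm at most $NM$ on $L_2$. Lemma~\ref{lem:CZ} and Fatou's lemma now give
\[
\Big\|\sum_{i,k}G_{i,k}\Big\|_{L_p}\le NM\|g\|_{L_p}.
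\]

\emph{Step 3: the remainder for $j<0$.} If $p\le n/\sigma$, these terms vanish by hypothesis. If $p>n/\sigma$, then \eqref{eq:H} and Lemma~\ref{lem:top} (i) give
\begin{equation}\label{eq:large}
\|H_{i,k}\|_{L_p}\le NM2^{-k(\sigma-n/p)}\|g_i\|_{L_p}.
\end{equation}
The sum over $k>i\ge0$ is at most $NM\|g\|_{L_p}$. From now on $j\ge0$.

\emph{Step 4: the remainder for $p>n/\sigma$.} Define $E_j$ by
\[
E_j=\omega_j\sum_{k\ge0}2^{-k\sigma}\av{g^*_{j+k}}_{Q,k}\quad\text{on each }Q\in\cD_j.
\]
As in Step 3, $E_j\in L_p$. By \eqref{eq:H} and \eqref{eq:S}, it is enough to show
\begin{equation}\label{eq:E}
\Big\|\sum_{j\ge0}E_j\Big\|_{L_p}\le N[\omega]_p\|S\|_{L_p}.
\end{equation}

Suppose first that $n<2\sigma$. Choose $s$ with $\max\{1,n/\sigma\}<s<\min\{p,2\}$. Lemma~\ref{lem:top} (i) gives $\av{g_i^*}_{Q,k}\le N2^{kn/s}\cM_sg_i^*$ on $Q$. Hence
\[
\sum_jE_j\le N\sum_k2^{-k(\sigma-n/s)}\Big(\sum_j\omega_j^2\Big)^{1/2}\Big(\sum_i(\cM_sg_i^*)^2\Big)^{1/2},
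\]
and \eqref{eq:E} follows from the boundedness of $\cM$ on $L_{p/s}(\ell_{2/s})$.

Now suppose that $n\ge2\sigma$. Choose $s\in(n/\sigma,p)$, so that $s>2$, and set
\[
b_{j,k}=\omega_j2^{k(n-\sigma)},\qquad\tau_{j,k}=\min\big\{b_{j,k},\,b_{j,k}^{1/(s-1)}\big\}.
\]
These numbers have two properties. The first is
\begin{equation}\label{eq:num1}
\sum_{k\ge0}\omega_j2^{-k\sigma}\tau_{j,k}=\sum_{k\ge0}2^{-kn}\min\{b_{j,k}^2,b_{j,k}^{s'}\}\le N\Phi_n(\omega_j).
\end{equation}
To see this, note that the terms with $b_{j,k}<1$ equal $\omega_j^22^{k(n-2\sigma)}$ and have $2^k<\omega_j^{-1/(n-\sigma)}$. Their sum is at most $N\Phi_n(\omega_j)$. The other terms decrease geometrically, because $(n-\sigma)s'<n$, and their sum is at most $N\omega_j^{n/(n-\sigma)}$. The second property is
\begin{equation}\label{eq:num2}
\sum_{k=0}^ib_{i-k,k}\,1_{f>\tau_{i-k,k}}\le N(f+f^{s-1})\quad\text{for every number }f\ge0.
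\end{equation}
Indeed, $f>\tau_{i-k,k}$ implies $b_{i-k,k}<\max\{f,f^{s-1}\}$, and $b_{i-k,k}$ grows at least by the factor $2^{n-\sigma}>1$ when $k$ increases by one.

Let $Q_0\in\cD_{j_0}$ with $j_0\in\Z$. We apply the first inequality of Lemma~\ref{lem:top} (i), with $\tau=\tau_{j,k}$, to each $Q\in\cD_j$ contained in $Q_0$. For fixed $j$, the cubes $5Q$ lie in $5Q_0$ and have bounded overlap. By \eqref{eq:num1}, \eqref{eq:num2}, and $\sum_i(g_i^*)^s\le S^s$,
\[
\frac1{|Q_0|}\int_{Q_0}\sum_{j\ge\max\{j_0,0\}}E_j\le N\Sigma+\frac N{|Q_0|}\int_{5Q_0}(S^2+S^s).
\]
The left-hand side is homogeneous of degree one in $u$. We apply the inequality to the multiple of $u$ for which $(|5Q_0|^{-1}\int_{5Q_0}S^s)^{1/s}=\min\{1,\Sigma^{1/2}\}$. The right-hand side is then at most $N\Sigma$. Scaling back, we obtain
\[
\frac1{|Q_0|}\int_{Q_0}\sum_{j\ge\max\{j_0,0\}}E_j\le N[\omega]_p\inf_{Q_0}\cM_sS.
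\]
The functions $E_j$ with $j<j_0$ are constant on $Q_0$. Hence the dyadic sharp function of each partial sum of $\sum E_j$ is at most $N[\omega]_p\cM_sS$. Since $s<p$, the Fefferman--Stein theorem on sharp functions \cite[Chapter~IV]{Ste93} gives \eqref{eq:E}.

\emph{Step 5: the remainder for $p\le n/\sigma$.} Here we also use the second bound in \eqref{eq:cj}. Choose $s\in(1,p)$ with $d/s-d/p\le\sigma/2$, and put $F=\cM_sS$. We claim that for $Q\in\cD_j$ and $i=j+k$,
\begin{equation}\label{eq:chain}
\Big(\frac1{|Q|}\int_Q|H_{i,k}|^p\Big)^{1/p}\le N\sum_{l=j}^i2^{-(i-l)\sigma/2}\,2^{-(l-j)\sigma}\omega_l\av F_{Q,l-j}.
\end{equation}
For $k=0$ this follows from \eqref{eq:H}. Let $k\ge1$, and let $x_l$ be the center of the cube of $\cD_l$ that contains $x$. Write
\[
c_j(x)=\sum_{l=j}^i\kappa_l(x)+\big(c_j(x)-c_j(x_i)\big),
\]
where $\kappa_j(x)=c_j(x_j)$ and $\kappa_l(x)=c_j(x_l)-c_j(x_{l-1})$ for $l>j$. By Lemma~\ref{lem:piece} (ii), the contribution of the last bracket is bounded pointwise by the term $l=i$ of \eqref{eq:chain}.

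The measure $\kappa_l$ is constant on each $R\in\cD_l$, and $\|\kappa_l\|_{(n)}\le N\omega_l$. If $R\subset Q$ has center $x_R$, Minkowski's inequality gives
\[
\Big(\frac1{|R|}\int_R|L^{\kappa_l}_{i,k}g_i|^p\Big)^{1/p}\le2^{-i\sigma}\int_{A_{2^{-j}}}v(x_R+y)\,|\kappa_l|(dy),
\]
where $v(z)^p$ is the mean of $|g_i|^p$ over the cube of side $2^{-l}$ centered at $z$. Divide that cube into cubes of side $2^{-i}$. On each of them $\sup|g_i|\le N\inf g_i^*$. The inclusion $\ell_s\subset\ell_p$ therefore yields
\[
v(z)\le N2^{(i-l)(d/s-d/p)}F(\bar z)\le N2^{(i-l)\sigma/2}F(\bar z)\quad\text{for }|z-\bar z|\le2^{-l}.
\]
Lemma~\ref{lem:top} (iii), with $l-j$ in place of $k$, now bounds the mean over $R$ by the $l$-th term of \eqref{eq:chain}. This bound does not depend on $R$, so \eqref{eq:chain} follows.

We sum \eqref{eq:chain} over $i\ge j$, and then use H\"older's inequality in $l$ and Lemma~\ref{lem:top} (ii):
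\[
\sum_{k\ge0}\|H_{j+k,k}\|_{L_p(Q)}\le N\Big(\sum_{l\ge j}\big(2^{(l-j)\gamma}\omega_l\big)^{p'}\Big)^{1/p'}\|F\|_{L_p(5Q)}.
\]
Taking the $\ell_p$ norm over $Q\in\cD_j$ and summing over $j$, we get
\[
\Big\|\sum_{j,k\ge0}H_{j+k,k}\Big\|_{L_p}\le N[\omega]_p\|F\|_{L_p}\le N[\omega]_p\|u\|_{H^\sigma_p}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:small}
If $[\omega]_p<\infty$, there is a function $\varrho$ with $\varrho(0+)=0$ and the following property. Let $c(x)$ be a measurable family of admissible measures such that, for some $C,\eps>0$,
\begin{equation}\label{eq:small}
\|c(x)\|_{(n)}\le C\omega(\eps),\qquad\|c(x)-c(\bar x)\|_{(n)}\le C\omega(|x-\bar x|)\quad\text{for }|x-\bar x|\le\eps.
\end{equation}
If $p\le n/\sigma$, assume that $c(x)$ is supported in $\{|y|\le1\}$. Then $\|\cL^cu\|_{L_p}\le C\varrho(\eps)\|u\|_{H^\sigma_p}$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:main} to $c/(2C)$, with $M=\omega(\eps)$ and the modulus $\omega^\eps=\min\{\omega,\omega(\eps)\}$. By dominated convergence, $[\omega^\eps]_p\to0$ as $\eps\to0$.
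\end{proof}

\section{\texorpdfstring{$L_p$}{Lp}-estimates}\label{sec:est}

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
We start with the a priori estimate in (ii). By Theorem~\ref{thm:bdd}, we may take $u$ as in Lemma~\ref{lem:const}. The bound for $u_t$ follows from the equation once the other two terms are estimated. We abbreviate $\|\cdot\|=\|\cdot\|_{L_p(T)}$.

\emph{Step 1: large jumps.} Let $\cL'$ be the part of $\cL^K$ with $|y|>1$. We claim that for every $\theta>0$,
\begin{equation}\label{eq:lower}
\|\cL'u\|\le\theta\|u\|_{\cH^\sigma_p(T)}+N_\theta\|u\|.
\end{equation}
The terms containing $u(x)$ and $1_{\sigma>1}\nabla u(x)$ are of lower order. The operator $u\mapsto\int_{|y|>1}u(\cdot+y)K(t,0,dy)$ is bounded on $L_p$. What remains is
\[
\sum_{k>i\ge0}L_{i,k}^{K(t,x)-K(t,0)}g_i(x).
\]
This is zero if $p\le n/\sigma$. Otherwise, as in \eqref{eq:large}, its $L_p$ norm is at most $N\sum_i2^{in/p}\|\Delta_iu\|_{L_p}$, and $n/p<\sigma$. Thus \eqref{eq:lower} follows by interpolation.

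The kernel $1_{|y|\le1}K$ satisfies Assumption~\ref{ass} with $\nu/(1+N\Lambda)$ in place of $\nu$. By \eqref{eq:lower}, after increasing $\lambda_0$, we may assume that $K$ is supported in $\{|y|\le1\}$.

\emph{Step 2: freezing the kernel.} Take $\zeta\in C_0^\infty((-1,1)^d)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]^d$. For $\eps\in(0,1)$ and $z\in\eps\Z^d$, let $\zeta_z=\zeta((\cdot-z)/\eps)$, so that $1\le\sum_z\zeta_z^p\le2^d$. Let $\cL_z$ have the kernel $K(t,z)$, and let $\cL_*$ have the kernel $1_{|y|\le1}|y|^{-d-\sigma}dy$. Then $\|v\|_{H^\sigma_p}\approx\|\cL_*v\|_{L_p}+\|v\|_{L_p}$, and
\[
(\partial_t-\cL_z+\lambda)(\zeta_zu)=\zeta_zf+\zeta_z(\cL^K-\cL_z)u-[\cL_z,\zeta_z]u.
\]
We apply Lemma~\ref{lem:const} to $\zeta_zu$, use $\zeta_z\cL_*u=\cL_*(\zeta_zu)-[\cL_*,\zeta_z]u$, and sum over $z$. With $N$ independent of $\eps$, this gives
\begin{multline}\label{eq:sum}
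\|u\|^p_{\cH^\sigma_p(T)}+\lambda^p\|u\|^p\le N\|f\|^p+N\sum_z\|\zeta_z(\cL^K-\cL_z)u\|^p\\
+N\sum_z\big(\|[\cL_z,\zeta_z]u\|^p+\|[\cL_*,\zeta_z]u\|^p\big).
\end{multline}

Divide $\eps\Z^d$ into the $2^d$ cosets of $2\eps\Z^d$. Within one coset the functions $\zeta_z$ have disjoint supports. The corresponding part of the first sum therefore equals $\|\cL^cu\|^p$, where
\[
c(t,x)=\sum_z\zeta_z(x)\big(K(t,x)-K(t,z)\big)
\]
and $z$ runs over the coset. Since $\omega(\eps)h/\eps\le\omega(h)$ for $h\le\eps$, this family satisfies \eqref{eq:small} with $C=C(d)$. So the first sum is at most $N\varrho(\eps)^p\|u\|^p_{\cH^\sigma_p(T)}$.

The commutators involve only the values of $u$ within distance $1$ of $\supp\zeta_z$. So in them we may replace $u$ by $\eta(\cdot-z)u$ for a fixed $\eta\in C_0^\infty$. We have $\|v(\cdot+y)-v\|_{L_p}\le N|y|^{\sigma/2}\|v\|_{H^{\sigma/2}_p}$ and $1+\sigma/2>\sigma$. By \eqref{eq:prod} and Minkowski's inequality, the second sum in \eqref{eq:sum} is at most
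\[
N_\eps\sum_z\|\eta(\cdot-z)u\|^p_{\cH^{\sigma/2}_p(T)}\le N_\eps\|u\|^p_{\cH^{\sigma/2}_p(T)}.
\]
The last inequality follows by complex interpolation between $L_p$ and $W^1_p$. We fix $\eps$ small enough to absorb the first sum. We then interpolate the $\cH^{\sigma/2}_p(T)$ norm and take $\lambda_0$ large. This proves the estimate in (ii), with constants independent of $T$.

\emph{Step 3: conclusion.} For $u\in C_0^\infty(\R^d)$, apply this estimate to $(t/T)u(x)$, divide by $T^{1/p}$, and let $T\to\infty$. This gives the estimate in (i), which extends to $H^\sigma_p$ by density. The kernels $\tau K+(1-\tau)|y|^{-d-\sigma}dy$ satisfy Assumption~\ref{ass} uniformly in $\tau\in[0,1]$. The method of continuity thus reduces existence to the classical case of the fractional Laplacian.
\end{proof}

In the next proof we regularize the occupation measure and the kernel together. This device is familiar from the theory of Fokker--Planck equations; see, for example, \cite{Fig08}.

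\begin{proof}[Proof of Theorem~\ref{thm:mp}]
The operator $\cL^K$ maps $C_0^\infty$ into the continuous functions vanishing at infinity, and it satisfies the positive maximum principle. Moreover, $\cL^K(\phi(\cdot/R))\to0$ uniformly as $R\to\infty$ for $\phi\in C_0^\infty$. Existence follows from \cite[Theorems~4.5.4 and 4.3.8]{EK86}.

Let $X$ be any solution, with initial distribution $\pi$. Fix $p>d/\sigma$ and $\lambda\ge\lambda_0$. Since $p>n/\sigma$, Theorem~\ref{thm:solv} applies. By the Sobolev embedding, $R_\lambda=(\lambda-\cL^K)^{-1}$ maps $L_p$ continuously into the bounded uniformly continuous functions. Define a finite measure $\mu$ by $\int f\,d\mu=\E\int_0^\infty e^{-\lambda t}f(X_t)\,dt$. Then
\begin{equation}\label{eq:adj}
\int(\lambda u-\cL^Ku)\,d\mu=\int u\,d\pi,\qquad u\in C_0^\infty.
\end{equation}
Let $\theta_\eps$ be a standard even mollifier supported in $B_\eps$, and put
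\[
\mu_\eps=\theta_\eps*\mu,\quad W=\big(\eps^{-d}e^{-|\cdot|/\eps}\big)*\mu_\eps,\quad c(x)=\frac1{W(x)}\int\theta_\eps(x-w)\big(K(w)-K(x)\big)\,\mu(dw).
\]
We have $W>0$, $|\nabla\log W|\le1/\eps$, and $\eps^{-d}\mu(B_{2\eps}(x))\le NW(x)$. Hence $\|c(x)\|_{(n)}\le N\omega(\eps)$. For $h=|x-\bar x|\le\eps$, we also get
\[
\|c(x)-c(\bar x)\|_{(n)}\le N\omega(\eps)h/\eps+N\omega(h)\le N\omega(h).
\]
So $c$ satisfies \eqref{eq:small} with $C$ independent of $\eps$. In addition, $\|W\|_{L_{p'}}\le N\|\mu_\eps\|_{L_{p'}}<\infty$.

Let $u\in C_0^\infty$ and $f=\lambda u-\cL^Ku$. Applying \eqref{eq:adj} to $\theta_\eps*u$ gives
\[
\int\theta_\eps*u\,d\pi=\int f\mu_\eps\,dx-\int W\cL^cu\,dx.
\]
By Corollary~\ref{cor:small} and Theorem~\ref{thm:solv},
\[
\Big|\int f\mu_\eps\,dx-\int\theta_\eps*R_\lambda f\,d\pi\Big|\le N\varrho(\eps)\|\mu_\eps\|_{L_{p'}}\|f\|_{L_p}.
\]
Such $f$ are dense in $L_p$, so this holds for all $f\in L_p$. By duality, $\|\mu_\eps\|_{L_{p'}}\le N+N\varrho(\eps)\|\mu_\eps\|_{L_{p'}}$. Thus $\|\mu_\eps\|_{L_{p'}}\le N$ for small $\eps$, which proves \eqref{eq:krylov}. Letting $\eps\to0$, we find $\int f\,d\mu=\int R_\lambda f\,d\pi$ for $f\in C_0^\infty$. By uniqueness of the Laplace transform and right continuity, $\pi$ determines the law of each $X_t$. Since $\pi$ is arbitrary, uniqueness in law follows from \cite[Theorem~4.4.2 and Corollary~4.4.3]{EK86}.
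\end{proof}

\section{Sharpness of the conditions}\label{sec:sharp}

This section proves Theorem~\ref{thm:sharp}.

\subsection{Building blocks}
Let $m=\max\{n,1\}$ and $\T^m=\R^m/\Z^m$, and write $x'=(x_1,\ldots,x_m)$. Fix a nonnegative $\chi\in C_0^\infty(\R^d\setminus\{0\})$ with $\sum_{\ell\in\Z^d}\chi(\cdot+\ell)=1$. Then $\int F(y')\chi(y)\,dy=\int_{\T^m}F$ for periodic $F$. Fix $j_0\ge1$ with $\supp\chi\subset B_{2^{j_0}}$. For $j\ge j_0$ and $0\le\rho\in L_1(\T^m)$, define
\[
\cB_j[\rho]v(x)=2^{j\sigma}\int_{\R^d}\big(v(x+2^{-j}y)+v(x-2^{-j}y)-2v(x)\big)\,\rho(2^jx'+y')\,\chi(y)\,dy.
\]
The kernel $b(x,dy)$ of this operator is nonnegative, symmetric, and supported in $\{N^{-1}2^{-j}\le|y|\le2^{j_0-j}\}$. The measure $|F(y')|\chi(y)\,dy$ gives mass at most $N\delta^{d-m}\|F\|_{L_1(\T^m)}$ to a ball of radius $\delta$. Hence, for $n\ge1$,
\begin{equation}\label{eq:b}
\|b(x)\|_{(n)}\le N\|\rho\|_{L_1},\qquad\|b(x)-b(\bar x)\|_{(n)}\le N\big\|\rho\big(\cdot+2^j(x-\bar x)'\big)-\rho\big\|_{L_1}.
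\end{equation}
The same holds for $n=0$ if $\rho$ is a trigonometric polynomial of degree one, since the $L_1$ and $L_\infty$ norms are then comparable. For $v(x)=2^{-j\sigma}w(2^jx')$ with $w\in C^\infty(\T^m)$, we have
\begin{equation}\label{eq:res}
\cB_j[\rho]v(x)=\int_{\T^m}\big(w(z)+w(2\xi-z)-2w(\xi)\big)\rho(z)\,dz,\qquad\xi=2^jx'.
\end{equation}
The first term is the constant $\int w\rho$. It records the focusing of the jumps.

Our kernels have the form $K=|y|^{-d-\sigma}dy+b(x,dy)$, where $b$ is a sum of such blocks with $\sup_x\|b(x)\|_{(n)}\le1$. They are $\Z^d$-periodic in $x$ and satisfy Assumption~\ref{ass} (i) and (iii).

\begin{lemma}\label{lem:transfer}
For such a kernel, (a) and (b) of Theorem~\ref{thm:sharp} hold if there are $V_a\in C^\infty(\T^d)$ with
\begin{equation}\label{eq:V}
V_a\to0,\qquad(-\Delta)^{\sigma/2}V_a\to0,\qquad\cL^KV_a\to1\qquad\text{in }L_p(\T^d).
\end{equation}
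\end{lemma}

\begin{proof}
Let $U\in C^\infty(\T^d)$ and $\phi_R=\phi(\cdot/R)$, where $\phi\in C_0^\infty$ and $\|\phi\|_{L_p}=1$. In $[\cL^K,\phi_R]U$, the jumps with $|y|\le1$ contribute $O(1/R)$ on a set of measure $O(R^d)$, by \eqref{eq:prod}. The contribution of the other jumps has $L_p$ norm at most
\[
\|U\|_{L_\infty}\int_{|y|>1}\|\phi_R(\cdot+y)-\phi_R\|_{L_p}\frac{dy}{|y|^{d+\sigma}}=o(R^{d/p}).
\]
The same applies to $(-\Delta)^{\sigma/2}$. Also, $R^{-d/p}\|\phi_RF\|_{L_p}\to\|F\|_{L_p(\T^d)}$ for bounded periodic $F$. So either inequality in (a) or (b), applied to $\phi_RU$, implies the same inequality on $\T^d$. The first fails there for $U=V_a$. The second fails for $U=1+\lambda V_a$, since $U\to1$ and
\[
\lambda U-\cL^KU=\lambda(1-\cL^KV_a)+\lambda^2V_a\to0.\qedhere
\]
\end{proof}

\subsection{Focusing at all scales}
Assume $\Sigma=\infty$. This covers the case $p>n/\sigma$ and the last part of the theorem.

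\emph{The kernel.} Let $s_j=c_0\,\omega(4^{-j})$, where $c_0>0$ is small and $s_j<1$. Put $D_j=2$ if $n<2\sigma$, and $D_j=\lceil s_j^{-1/(n-\sigma)}\rceil$ if $n\ge2\sigma$. Let $J=\{j\ge j_0:D_j\le2^j\}$. Since $\omega$ is monotone and $\Phi_n$ is increasing and doubling, $\sum_j\Phi_n(s_j)=\infty$. An index $j\ge j_0$ outside $J$ can occur only if $n\ge2\sigma$, and then $s_j<2^{-j(n-\sigma)}$. Hence
\begin{equation}\label{eq:div}
\sum_{j\in J}\Phi_n(s_j)=\infty.
\end{equation}
From now on the indices $j$ and $l$ belong to $J$.

Let $\rho_j$ be the Fej\'er kernel on $\T^m$, with Fourier coefficients $\hat\rho_j(\ell)=\prod_{a=1}^m(1-|\ell_a|/D_j)_+$. It is nonnegative and has mean $1$, and $\|\nabla\rho_j\|_{L_1}\le ND_j$ by Bernstein's inequality. Let $\tau_j$ be independent and uniformly distributed on $\T^m$. Let $\cL_0$ have the kernel $|y|^{-d-\sigma}dy$, and set
\[
\cB_j=\cB_j[s_j\rho_j(\cdot+\tau_j)],\qquad\cL^K=\cL_0+\sum_j\cB_j.
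\]
Each annulus $A_r$ meets the supports of boundedly many blocks. By \eqref{eq:b} and the concavity of $\omega$, with $h=|x-\bar x|$,
\[
\|K(x)-K(\bar x)\|_{(n)}\le Nc_0\sup_j\omega(4^{-j})\min\{1,4^jh\}\le Nc_0\,\omega(h).
\]
So for small $c_0$, every realization of $K$ has the required form and satisfies Assumption~\ref{ass}.

\emph{The test functions.} Define mean-zero trigonometric polynomials by
\[
F_j=s_j(-\Delta)^{-\sigma/2}(\rho_j-1),\qquad w_j=(-\Delta)^{-\sigma/2}F_j,\qquad v_j(x)=2^{-j\sigma}w_j(2^jx'+\tau_j),
\]
and put $e_j=\|F_j\|_{L_2(\T^m)}^2=s_j\int w_j\rho_j$. We have $0\le\hat\rho_j\le1$. Moreover, $\hat\rho_j(\ell)=0$ for $|\ell|_\infty\ge D_j$, and $\hat\rho_j(\ell)\ge2^{-m}$ for $|\ell|_\infty\le D_j/2$. The choice of $D_j$ therefore gives
\begin{equation}\label{eq:F}
\sum_\ell|\hat F_j(\ell)|\le N,\qquad e_j\approx s_j^2\sum_{0<|\ell|_\infty<D_j}|\ell|^{-2\sigma}\approx\Phi_n(s_j),\qquad s_j\|w_j\|_{L_\infty}\le Ne_j\le N.
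\end{equation}

Fix $x$ and write $\cL^Kv_j(x)-e_j=Y_j+Y_j^-+Y_j^+$, where
\[
Y_j=\cB_jv_j(x)-e_j,\qquad Y_j^-=\Big(\cL_0+\sum_{l<j}\cB_l\Big)v_j(x),\qquad Y_j^+=\sum_{l>j}\cB_lv_j(x).
\]
The value $\cB_jv_j(x)$ is given by \eqref{eq:res} with $\rho=s_j\rho_j$, $w=w_j$, and $\xi=2^jx'+\tau_j$. The first term there equals $e_j$, and the other two have mean zero in $\tau_j$. Thus the $Y_j$ are independent and centered, and $|Y_j|\le Ne_j$.

Frozen at $x$, the operator in $Y_j^\pm$ has a symbol bounded by $N|\xi|^\sigma$. Therefore
\[
Y_j^\pm=\sum_{\ell\ne0}q_j^\pm(\ell)\,\hat F_j(\ell)\,e^{2\pi\mathrm i(\ell,\,2^jx'+\tau_j)},\qquad|q_j^\pm(\ell)|\le N,
\]
where $q_j^-$ depends only on $(\tau_l)_{l<j}$ and $q_j^+$ only on $(\tau_l)_{l>j}$. So $(Y_j^-)$ is a martingale difference sequence in increasing order of $j$, and $(Y_j^+)$ is one in decreasing order. By \eqref{eq:F} and Parseval's identity, their terms are bounded by $N$ and have conditional variance at most $Ne_j$. The same bounds hold for $Y_j$, and for the independent centered variables $(-\Delta)^{\sigma/2}v_j(x)=F_j(2^jx'+\tau_j)$.

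For martingale differences $d_j$ with conditional variances $\mathrm v_j$, and for $p\ge2$, Burkholder's inequality \cite[Theorem~21.1]{Bur73} states that
\[
\E\Big|\sum d_j\Big|^p\le N_p\,\E\Big(\sum\mathrm v_j\Big)^{p/2}+N_p\,\E\max|d_j|^p.
\]
By \eqref{eq:div} and \eqref{eq:F}, for each integer $a\ge1$ there is $M_a$ with $Z_a:=\sum_{j\le M_a}e_j\ge2^a$. Put
\[
V_a=Z_a^{-1}\sum_{j\le M_a}v_j.
\]
Applying Burkholder's inequality to the four sequences and integrating in $x$, we obtain
\[
\E\int_{\T^d}\big(|\cL^KV_a-1|^p+|(-\Delta)^{\sigma/2}V_a|^p\big)\,dx\le N_pZ_a^{-p/2}.
\]
This is summable in $a$. Hence, almost surely, the integrals tend to zero for every integer $p\ge2$. We fix such a realization. By \eqref{eq:F} we have $\|v_j\|_{C^{\sigma/2}}\le N2^{-j\sigma/2}$, so $\|V_a\|_{C^{\sigma/2}}\le N/Z_a\to0$. Thus \eqref{eq:V} holds for every $p\in(1,\infty)$, and Lemma~\ref{lem:transfer} gives (a) and (b).

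\emph{Proof of (c).} Let $\eta\in C_0^\infty$. By \eqref{eq:prod},
\[
|[\cL^K,\eta]V_a|+|[\cL_0,\eta]V_a|\le N_\eta\|V_a\|_{C^{\sigma/2}}(1+|x|)^{-d-\sigma}.
\]
So $\eta V_a\to0$ uniformly and in $H^\sigma_p$, while $\cL^K(\eta V_a)\to\eta$ in $L_p$. It follows that
\[
(\lambda-\cL^K)(u+\eta V_a)\to(\lambda-\cL^K)u-\eta\quad\text{in }L_p.
\]
We let $\eta$ approximate $(\lambda-\cL^K)u$ in $L_p$ and take a diagonal sequence $u_a$. This proves the first assertion. Suppose that a solution of the martingale problem satisfied \eqref{eq:krylov}. Then \eqref{eq:adj}, applied to $u_a$, would give $\int u\,d\pi=0$ for all $u\in C_0^\infty$, which is impossible.

\subsection{Focusing at one scale}\label{sec:single}
It remains to treat $p<n/\sigma$. Then $m=n>\sigma$ and $\gamma>0$. By hypothesis $\gamma\ne1$ and $\sum_l(2^{l\gamma}\omega_l)^{p'}=\infty$. We first find numbers $\alpha_l\ge0$, $l\ge0$, with
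\begin{equation}\label{eq:alpha}
\sum_{l\ge0}\alpha_l\min\{1,2^lt\}\le N\omega(t)\quad\text{for }t>0,\qquad\sum_{l\ge0}(2^{l\gamma}\alpha_l)^{p'}=\infty.
\end{equation}

If $\gamma>1$, take $\alpha_l=2^{-l\gamma}$, and note that $\omega(t)\ge\omega(1)\min\{1,t\}$.

If $\gamma<1$, interpolate $\omega$ linearly between the points $2^{-l}$, $l\ge0$, and extend it as a constant for $t\ge1$. The resulting function is concave and at most $\omega$. It equals $\sum_l\alpha_l\min\{1,2^lt\}$, where $2^l\alpha_l$ is the drop of its slope at $2^{-l}$. At $t=2^{-i}$ this reads
\[
2^{i\gamma}\omega_i=\sum_l2^{l\gamma}\alpha_l\cdot2^{(i-l)\gamma}\min\{1,2^{l-i}\}.
\]
Since $0<\gamma<1$, the right-hand side is the convolution of $(2^{l\gamma}\alpha_l)$ with a summable sequence. So $(2^{l\gamma}\alpha_l)\notin\ell_{p'}$, and \eqref{eq:alpha} holds.

For Corollary~\ref{cor} (ii), observe that if $\omega(t)=\min\{t,1\}^\beta$ with $\beta<1$, then $\alpha_l=2^{-l\beta}$ satisfies \eqref{eq:alpha} for $\gamma=1$ as well.

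Let $\varphi$ be a smooth probability density supported in $B_{1/4}\subset\R^n$. Let $\rho$ be the periodization of $c_0\sum_l\alpha_l2^{ln}\varphi(2^l\cdot)$, and set $\cL^K=\cL_0+\cB_{j_0}[\rho]$. By \eqref{eq:b} and \eqref{eq:alpha}, the kernel $K$ satisfies Assumption~\ref{ass} if $c_0$ is small.

The kernel of $(1-\Delta)^{-\sigma/2}$ on $\T^n$ is at least $N^{-1}|\xi|^{\sigma-n}$, where $|\xi|$ is the distance to $0$. Hence
\[
(1-\Delta)^{-\sigma/2}\rho\ge N^{-1}\alpha_l2^{l(n-\sigma)}\quad\text{on }\{2^{-l-2}<|\xi|\le2^{-l-1}\}.
\]
Since $n-\sigma-n/p'=\gamma$, the second part of \eqref{eq:alpha} shows that this function is not in $L_{p'}(\T^n)$. By duality there are $w_a\in C^\infty(\T^n)$ with $w_a\to0$ in $H^\sigma_p(\T^n)$ and $\int w_a\rho=1$. Let $V_a(x)=2^{-j_0\sigma}w_a(2^{j_0}x')$. By \eqref{eq:res} and Minkowski's inequality,
\[
\|\cB_{j_0}[\rho]V_a-1\|_{L_p(\T^d)}\le3\|\rho\|_{L_1}\|w_a\|_{L_p}\to0.
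\]
Thus \eqref{eq:V} holds, and Lemma~\ref{lem:transfer} completes the proof of Theorem~\ref{thm:sharp}.\qed

\begin{thebibliography}{99}

\bibitem{Bur73} D.~L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{CZ16} Z.-Q. Chen and X. Zhang, \emph{Uniqueness of stable-like processes}, arXiv:1604.02681.

\bibitem{DJK23} H. Dong, P. Jung, and D. Kim, \emph{Boundedness of non-local operators with spatially dependent coefficients and $L_p$-estimates for non-local equations}, Calc. Var. Partial Differential Equations \textbf{62} (2023); arXiv:2111.04029.

\bibitem{DJK26} H. Dong, P. Jung, and D. Kim, \emph{Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients}, arXiv:2611.31039.

\bibitem{DK12} H. Dong and D. Kim, \emph{On $L_p$-estimates for a class of non-local elliptic equations}, J. Funct. Anal. \textbf{262} (2012), 1166--1199.

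\bibitem{DR25} H. Dong and J. Ryu, \emph{$L_p$-estimates for nonlocal equations with general L\'evy measures}, arXiv:2512.24704.

\bibitem{EK86} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FR24} X. Fern\'andez-Real and X. Ros-Oton, \emph{Schauder and Cordes--Nirenberg estimates for nonlocal elliptic equations with singular kernels}, Proc. Lond. Math. Soc. \textbf{129} (2024).

\bibitem{Fig08} A. Figalli, \emph{Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients}, J. Funct. Anal. \textbf{254} (2008), 109--153.

\bibitem{IS21} C. Imbert and L. Silvestre, \emph{The Schauder estimate for kinetic integral equations}, Anal. PDE \textbf{14} (2021), 171--204.

\bibitem{JX26} Y. Jiang and L. Xu, \emph{A counterexample to integral Aleksandrov--Bakelman--Pucci estimates for a nonlocal operator}, arXiv:2610.16162.

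\bibitem{Kak48} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. \textbf{49} (1948), 214--224.

\bibitem{Liu26} C. Liu, preprint, 2026; cited as described in \cite{DJK26} and \cite{Ryu26}.

\bibitem{MP14} R. Mikulevi\v{c}ius and H. Pragarauskas, \emph{On the Cauchy problem for integro-differential operators in Sobolev classes and the martingale problem}, J. Differential Equations \textbf{256} (2014), 1581--1626.

\bibitem{Ryu26} J. Ryu, \emph{Sobolev regularity for nondivergence form nonlocal equations with irregular kernels}, arXiv:2611.20875.

\bibitem{Ste93} E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Tri83} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Uly68} P.~L. Ul'yanov, \emph{The imbedding of certain function classes $H_p^\omega$}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{32} (1968), 649--686.

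\bibitem{Zha13} X. Zhang, \emph{$L^p$-maximal regularity of nonlocal parabolic equations and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 573--614.

\end{thebibliography}

\end{document}
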